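# Smooth Differential Equations Are Complete for Logarithmic Counting Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of initial value problems whose right-hand side is smooth and computable in polynomial time. Kawamura, Ota, Rösnick and Ziegler showed that the solution can be PSPACE-hard for $C^1$ equations and hard for the counting hierarchy CH for $C^k$ equations. They left open whether PSPACE-hardness persists for $k\ge2$, and what happens for $C^\infty$ equations. We show that for every finite $k\ge 2$ the exact class is CH[log], the counting hierarchy with logarithmically many levels. The upper bound holds in every fixed dimension and needs only a Hölder continuous first derivative. For $C^\infty$ equations, an arbitrarily small multiple of $\log n$ levels suffices, and the solution can be hard for any prescribed efficiently computable number $o(\log n)$ of levels. In particular, it can be CH-hard. The main step evaluates Euler's method over a higher-order form of the dual numbers, which turns exponentially many successive steps into a single sum.

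## 1 Introduction

This paper is about the cost of solving a differential equation that is both smooth and easy to evaluate. Consider
$$h(0)=0,\qquad h'(t)=g(t,h(t)),\qquad t\in[0,1], \tag{1}$$
where $g$ is computable in polynomial time and $h$ is wanted to within $2^{-n}$.

If $g$ is Lipschitz, Euler's method computes $h$ in polynomial space [9], and Kawamura proved that $h$ can be PSPACE-hard [7]. If $g$ is analytic, $h$ is computable in polynomial time [10, 12]. Between these extremes, Kawamura, Ota, Rösnick and Ziegler [8] showed that $h$ can be PSPACE-hard when $g$ is $C^1$. For each fixed $k$, they showed that $h$ can be CH-hard when $g$ is $C^k$. Two questions remain from their work: whether a $C^2$ equation can have a PSPACE-hard solution, and how hard a $C^\infty$ equation can be.

We answer both in terms of *counting depth*, the number of nested exponential sums needed to compute a quantity. Constant depth gives CH and polynomial depth gives PSPACE. We write CH[log] for logarithmic depth.

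First, if $g$ is $C^\beta$ in its second argument, with $\beta>1$, then $h$ has counting depth at most $6\log n/\log\beta+O(1)$. Logarithmic depth is attained for every finite order of smoothness. A $C^2$ equation can therefore have a PSPACE-hard solution if and only if CH[log] = PSPACE. Some condition of this kind is unavoidable, since every function is PSPACE-hard if P = PSPACE.

Second, $C^\infty$ equations lie just below logarithmic depth. Their solutions have depth at most $\gamma\log n+O(1)$ for every $\gamma>0$. They can be hard for any nondecreasing, polynomial-time computable depth $o(\log n)$.

One step of the upper bound echoes the approach of Di Gianantonio, Edalat and Gutin [4]. They differentiate a functional by evaluating it on a function with an infinitesimal part. They justify the result through *local consistency*, a relation between that infinitesimal part and divided differences. We apply the first idea to the functional that sends a vector field to its Euler polygon, using an infinitesimal that is nilpotent of high order. We recover the required derivatives of $g$ from its values by polynomial interpolation, with an error estimate that loosely resembles the second.

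### 1.1 Related works

To our knowledge, polynomial space was the best upper bound for $C^k$ and $C^\infty$ equations. The best lower bound for $C^\infty$ equations was the #P-hardness inherited from integration [6, 10]. The language of [4] can express the solution of (1), but its cost is not studied there.

Several ingredients are classical. Solving a nonlinear equation by repeated linearisation is the quasilinearisation method [2], and iterations of this kind have been used for parallel integration [1]. The expansion in Section 3 is a discrete form of the Chen–Fliess series [5]. Counting classes have also been used to bound the complexity of linear evolution equations [11].

Our lower bounds adapt the simulations in [7, 8], which store counters at widely separated scales. We erase the counters in the manner of Bennett [3]. The simulation in [8] already has logarithmic height, so Theorem 6.2(i) is essentially implicit there. The new results are the matching upper bound and both bounds for $C^\infty$ equations.

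Section 2 fixes the model of computation. Section 3 expands Euler's method over dual numbers, and Section 4 proves the consistency estimate. Section 5 combines them into the upper bound. Section 6 constructs hard equations, and Section 7 states the resulting classification.

### 1.2 Dual-number preliminaries

The dual numbers are obtained by adjoining an element $\varepsilon$ with $\varepsilon^2=0$. A polynomial map $F$ then satisfies
$$F(w+\varepsilon v)-F(w)=\varepsilon\,DF(w)v .$$
We use the rings
$$\mathbb D_l=\mathbb Q[\lambda]/(\lambda^{l+1}),$$
of which $\mathbb D_1$ is the ring of rational dual numbers. Evaluation in $\mathbb D_l$ produces the first $l$ derivatives with respect to $\lambda$. The difference $F(w+\lambda v)-F(w)$ is always divisible by $\lambda$, so taking more than $l$ such differences in succession gives zero.

## 2 Real functions and counting depth

Throughout, the dimension $m$ is fixed, $|\cdot|$ is the maximum norm on $\mathbb R^m$ or $\mathbb C^m$, and logarithms without a subscript are binary.

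### 2.1 Initial value problems

A function on a compact box is *polynomial-time computable* if it has a polynomial modulus of continuity, and its value at a dyadic point can be found to within $2^{-n}$ in time polynomial in $n$ and the length of the point [10].

A *problem* is such a function $g:[0,1]\times[-1,1]^m\to\mathbb R^m$, Lipschitz in its second argument $y$, for which (1) has a solution $h$ with values in $[-1,1]^m$. This solution is unique.

A language *reduces to $h$* if some polynomial-time machine decides it using queries for $h(t)$ to within $2^{-n}$. Here $t$ is dyadic, $n$ is unary, and the machine must succeed for all valid answers. Our upper bounds allow arbitrary reductions of this kind. Our lower bounds use one query.

**Definition 2.1.** Let $\beta=k+\alpha$ be rational, with $k\ge1$ an integer and $0<\alpha\le1$. A problem is *$\beta$-smooth* if its partial derivatives in $y$ of order at most $k$ exist and are bounded, and those of order $k$ are $\alpha$-Hölder in $y$, uniformly in $t$.

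A $C^k$ problem with $k\ge2$ is thus $k$-smooth. No differentiability in $t$ is assumed.

We extend a $\beta$-smooth problem to $y\in[-2,2]^m$ by reflecting in one coordinate at a time. For a coordinate $y\in[1,2]$, put
$$g(t,y)=\sum_{j=1}^{k+1}c_j\,g\bigl(t,1-(y-1)/j\bigr),$$
where the rationals $c_j$ solve $\sum_jc_j(-1/j)^i=1$ for $0\le i\le k$. The interval $[-2,-1]$ is treated symmetrically. This preserves $\beta$-smoothness and polynomial-time computability. We let $L$ bound the operator norm of $D_yg$ on the enlarged box.

### 2.2 Succinct threshold circuits

**Definition 2.2.** A *succinct circuit* consists of integers $p,D$ in unary and Boolean circuits computing functions $B,W,\Theta$. The function $B$ takes values in $\{0,1\}$, while $W$ and $\Theta$ take integer values of absolute value at most $2^p$. For $u\in\{0,1\}^p$ and $1\le i\le D$, define
$$\operatorname{val}_0(u)=B(u),\qquad S_i(u)=\sum_{v\in\{0,1\}^p}W(i,u,v)\operatorname{val}_{i-1}(v).$$
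Set $\operatorname{val}_i(u)=1$ if $S_i(u)\ge\Theta(i,u)$, and $\operatorname{val}_i(u)=0$ otherwise. The *depth* of the circuit is $D$, and its *value* is $\operatorname{val}_D(0^p)$.

A language has *counting depth at most $d(n)$* if a polynomial-time map sends each word of length $n$ to a succinct circuit of depth at most $d(n)$ whose value decides membership. CH[log] consists of the languages of counting depth $O(\log n)$.

Each counting quantifier in Wagner's definition of CH [13] is one level of a succinct circuit. Quantified Boolean formulas are succinct circuits of polynomial depth, and every succinct circuit can be evaluated depth first in polynomial space. Hence
$$\mathrm{CH}\subseteq\mathrm{CH}[\log]\subseteq\mathrm{PSPACE}.$$

A *table* is an array of integers of polynomial length, indexed by words of polynomial length. We store dyadic numbers with a common denominator. A level of a circuit *holds* a table if all bits of the table are values of gates at that level.

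A *counting step* turns a table $T$ into the table
$$T'(u)=\sum_v M^T(u,v).$$
Here $v$ ranges over words of polynomial length, and $M$ is a polynomial-time machine that queries bits of $T$. The machine may also depend on the input and on the number of the step. Copying an entry is a special case.

**Lemma 2.3.** *Start from a table whose entries are computable in polynomial time, and perform $I$ counting steps. Suppose one polynomial bounds $I$, all lengths and all running times. Then the final table is held by the last level of a succinct circuit of depth $3I$, constructible in polynomial time.*

*Proof.* We may assume that $M$ always makes the same number of queries. We implement one step by three levels.

The first level has a gate for each $(u,v,a)$, where $a$ is a possible sequence of answers. The gate tests whether these answers are correct. This is a conjunction of literals, hence a threshold gate. For each $(u,v)$, exactly one of these gates has value 1.

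The second level has a gate $G(u,\theta)$ for each integer $\theta$ in a sufficiently large exponential range. It weights $(u,v,a)$ by the output of $M$ on the answers $a$, and so tests whether $T'(u)\ge\theta$.

Finally, bit $b$ of $T'(u)$ equals
$$\sum_\theta \operatorname{bit}_b(\theta)\bigl(G(u,\theta)-G(u,\theta+1)\bigr),$$
which one more threshold gate computes. All weights and thresholds are computable in polynomial time from the names of the gates. ∎

We say that $h$ has *counting depth at most $d(n)$* if, from $1^n$, one can construct in polynomial time a succinct circuit of depth at most $d(n)$ whose last level holds approximations within $2^{-n}$ to all the values $h(j2^{-n})$.

**Corollary 2.4.** *Suppose $h$ has counting depth at most $c\log n+O(1)$. A language that reduces to $h$ in time $O(n^e)$ has counting depth at most $ce\log n+O(1)$.*

*Proof.* One table, of precision $O(n^e)$ bits, answers all the queries. One further counting step runs the reduction. ∎

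## 3 Euler's method over dual numbers

Let $Q_0,\dots,Q_{N-1}$ be polynomial maps in $m$ variables, with rational coefficients and degree at most $\kappa$. Let $\tau>0$ be rational. We run Euler's method with the vector field multiplied by an indeterminate $\lambda$:
$$e_0=0,\qquad e_{j+1}=e_j+\lambda\tau Q_j(e_j). \tag{2}$$
Each $e_j$ is a vector of polynomials in $\lambda$. When $N$ is exponential, the recursion is too long to follow directly. Over $\mathbb D_l$, however, it splits into terms that involve at most $l$ steps each.

For a polynomial map $\phi$ with coefficients in $\mathbb D_l$, define
$$(\Delta_j\phi)(w)=\phi\bigl(w+\lambda\tau Q_j(w)\bigr)-\phi(w).$$

**Proposition 3.1.** *In $\mathbb D_l^m$,*
$$e_J=\sum_{r=1}^{l}\ \sum_{0\le j_1<\dots<j_r<J}(\Delta_{j_1}\cdots\Delta_{j_r}\mathrm{id})(0). \tag{3}$$
*For fixed $m$ and $\kappa$, each summand is computable in time polynomial in $l$ and the bit lengths of $\tau,Q_{j_1},\dots,Q_{j_r}$.*

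*Proof.* The linear operator $I+\Delta_j$ composes a map with the $j$-th Euler step. Therefore
$$e_J=\bigl((I+\Delta_0)\cdots(I+\Delta_{J-1})\,\mathrm{id}\bigr)(0).$$
Expand the product. The empty term is $\mathrm{id}(0)=0$. Each $\Delta_j$ contributes a factor $\lambda$, so terms with more than $l$ differences vanish. This proves (3).

To compute a summand, apply the differences one at a time. At every stage, the coefficient of $\lambda^i$ has degree at most $1+i\kappa$ in $w$. There are thus only polynomially many monomials.

Let $q$ be a common denominator of the coefficients of the maps $\tau Q_{j_1},\dots,\tau Q_{j_r}$. Let $H$ bound the sum of the absolute values of the coefficients of each such map. All denominators divide $q^l$, and one difference multiplies the sum of the absolute values of the coefficients by at most $2(1+H)^{1+l\kappa}$. All numbers therefore have polynomial length. ∎

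We need the value at $\lambda=1$. A bound for complex $\lambda$ makes the truncation harmless.

**Lemma 3.2.** *If $|e_J(\lambda)|\le1$ for all complex $|\lambda|\le2$, then the sum of the coefficients of $e_J$ of degree at most $l$ is within $2^{-l}$ of $e_J(1)$.*

*Proof.* By Cauchy's inequality, the coefficient of $\lambda^i$ has norm at most $2^{-i}$. ∎

## 4 Local consistency of divided differences

Proposition 3.1 requires polynomial vector fields, whereas we can only approximate values of $g$. We therefore replace $g$ locally by a polynomial formed from its divided differences.

Fix a $\beta$-smooth problem, with $\beta=k+\alpha$. Let $\delta=2^{-s}$ and $l=\lceil\beta s\rceil$. Given dyadic $t$ and $a$, compute $g(t,a+w)$ at the nodes $w\in\delta\{0,\dots,k\}^m$, as multiples of $2^{-l}$ with error at most $2^{-l}$. We use one fixed deterministic algorithm for this purpose.

The *local model* of $g$ at $(t,a)$ is the polynomial map $P(w)$, of degree at most $k$ in each variable, that interpolates these values. It is computable in polynomial time.

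**Lemma 4.1.** *For each $R\ge1$ there are $C,\delta_0>0$ such that, whenever $\delta\le\delta_0$ and $|a|\le7/4$, the local model satisfies:*

1. $|P(w)-g(t,a+w)|\le C\delta^\beta$ *for real* $|w|\le\delta$;
2. $|P(w)-P(w')|\le(L+1)|w-w'|$ *for complex* $|w|,|w'|\le R\delta$.

*Proof.* Take $\delta_0\le1/(4k)$, so that all nodes lie in the enlarged box. Let $T$ be the Taylor polynomial of $g(t,a+\cdot)$ of total degree $k$. Uniformly in $t$ and $a$,
$$g(t,a+w)-T(w)=O(|w|^\beta).$$
Thus $P-T$ is $O(\delta^\beta)$ at the nodes. The polynomial $w\mapsto(P-T)(\delta w)$ is determined by its values on the fixed grid $\{0,\dots,k\}^m$, so its coefficients are $O(\delta^\beta)$. This proves the first assertion.

On the complex polydisc of radius $R\delta$, it also gives $D(P-T)=O(\delta^{\beta-1})$. There we have $DT=D_yg(t,a)+O(\delta)$. Since $\beta>1$, the norm of $DP$ is at most $L+1$ once $\delta_0$ is small enough. The second assertion follows by convexity of the polydisc. ∎

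## 5 An upper bound for smooth equations

Fix a $\beta$-smooth problem and a precision $n$. Since $g$ is Lipschitz in $y$ and has a polynomial modulus of continuity, the usual error estimate for Euler's method gives a polynomial $\nu(n)\ge n$ with the following property. For $N=2^{\nu(n)}$ and $\tau=1/N$, the exact Euler polygon
$$y_0=0,\qquad y_{j+1}=y_j+\tau g(j\tau,y_j)$$
satisfies
$$|y_j-h(j\tau)|\le2^{-n-1}\qquad(0\le j\le N). \tag{4}$$

We improve an approximation to all the $y_j$ simultaneously.

**Proposition 5.1.** *There are constants $s_0$ and $C'$, depending only on the problem and on $\beta$, with the following property. Let $s\ge s_0$ and $\delta=2^{-s}$. Given a table with $|a_j-y_j|\le\delta$ for all $j$, two counting steps produce a table with*
$$|a'_j-y_j|\le C'\delta^\beta\qquad\text{for all }j.$$
*The new entries have length bounded by a fixed polynomial in $n$ and $s$.*

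*Proof.* Put $R=(L+2)e^{2(L+1)}$. Choose $s_0$ so that Lemma 4.1 applies and $R\delta\le1/4$. By (4), $|a_j|\le7/4$. Let $P_j$ be the local model at $(j\tau,a_j)$, and let $l=\lceil\beta s\rceil$.

*Recentring.* The first counting step copies the $a_j$ and computes
$$z_j=\tau\sum_{i<j}P_i(0).$$
Since $|P_i(0)-g(i\tau,y_i)|\le(L+1)\delta$, we have $|z_j-y_j|\le(L+1)\delta$. Thus $b_j=z_j-a_j$ satisfies $|b_j|\le(L+2)\delta$. Define
$$Q_j(w)=P_j(b_j+w)-P_j(0),$$
and let $e_j(\lambda)$ be given by (2).

*The bound for complex $\lambda$.* We claim that, for $|\lambda|\le2$,
$$|e_j(\lambda)|+(L+2)\delta\ \le\ (L+2)\delta\bigl(1+2(L+1)\tau\bigr)^j\ \le\ R\delta. \tag{5}$$
This holds for $j=0$. If it holds for $j$, then $|b_j+e_j|\le R\delta$. Lemma 4.1(2) gives
$$|Q_j(e_j)|\le(L+1)\bigl(|e_j|+(L+2)\delta\bigr),$$
and (5) follows for $j+1$.

*Accuracy.* Put $\tilde y_j=z_j+e_j(1)$. Then $\tilde y_0=0$ and
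$$\tilde y_{j+1}=\tilde y_j+\tau P_j(\tilde y_j-a_j).$$
By Lemma 4.1(1),
$$\bigl|y_{j+1}-y_j-\tau P_j(y_j-a_j)\bigr|\le C\tau\delta^\beta .$$
Both $\tilde y_j-a_j=b_j+e_j(1)$ and $y_j-a_j$ have norm at most $R\delta$. Hence
$$|\tilde y_{j+1}-y_{j+1}|\le\bigl(1+(L+1)\tau\bigr)|\tilde y_j-y_j|+C\tau\delta^\beta,$$
and therefore $|\tilde y_j-y_j|\le Ce^{L+1}\delta^\beta$.

*Summation.* By (5) and Lemma 3.2, the sum of the coefficients of the right-hand side of (3) approximates $e_J(1)$ to within $2^{-l}\le\delta^\beta$.

There are at most $(2N)^l$ summands, so they can be indexed by words of polynomial length. Each needs at most $l$ pairs $(a_j,z_j)$ and is computable in polynomial time by Proposition 3.1. Round its contribution to a multiple of $2^{-l}(2N)^{-l}$. The total rounding error is at most $2^{-l}$.

The second counting step adds these contributions to $z_J$, producing $a'_J$. The proposition holds with $C'=Ce^{L+1}+2$. ∎

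**Theorem 5.2.** *The solution of a $\beta$-smooth problem has counting depth at most*
$$6\,\frac{\log n}{\log\beta}+O(1),$$
*where the additive constant depends on the problem and on $\beta$.*

*Proof.* Choose a positive integer $c$ with $2^c\ge C'$, and put $s_*=(c+1)/(\beta-1)$. Increase $s_0$ so that $s_0\ge s_*+1$.

Fix a step function with finitely many dyadic breakpoints and values that is within $2^{-s_0-1}$ of $h$. For $n\ge s_0$, it gives a table within $2^{-s_0}$ of the $y_j$, whose entries are computable in polynomial time. The finitely many smaller $n$ can be handled directly.

Apply Proposition 5.1 repeatedly, with
$$s_{i+1}=\lfloor\beta s_i\rfloor-c .$$
Then $s_{i+1}-s_*\ge\beta(s_i-s_*)$, so $s_i\ge\beta^i$. Stop as soon as $s_i\ge n+1$. This takes at most $\lceil\log_\beta(n+1)\rceil$ rounds.

Every $s_i$ used is $O(n)$, so a single polynomial bounds all lengths and running times. By (4), the last table approximates $h$ to within $2^{-n}$. Each round consists of two counting steps, and Lemma 2.3 completes the proof. ∎

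## 6 Equations that evaluate circuits

We now construct scalar problems whose solutions evaluate succinct circuits. Each description receives its own interval of time, and the solution returns to zero at the end of that interval.

### 6.1 Pulses

For $n\ge1$, divide $[2^{-n-1},2^{-n}]$ into $2^n$ equal *blocks*, one for each word of length $n$. Divide each block into *slots* of length
$$\tau=2^{-8n^2}.$$
Suppose the word describes a succinct circuit, possibly with padding. Then $p,D\le n$, and $\Sigma=2^{2n}$ bounds $\sum_v|W(i,u,v)|$. It is convenient to set $S_0(u)=B(u)$ and $\Theta(0,u)=1$.

The sums at level $i$ will be stored at a scale $\eta_i$. We require
$$\eta_0\le\tau^2,\qquad \eta_i\le\tau^2\eta_{i-1}\quad(1\le i\le D). \tag{6}$$
In particular, $3\Sigma\eta_i\le\eta_{i-1}/8$.

Fix a nonnegative $C^\infty$ function $\varphi$ of integral 1, supported in $[1/4,3/4]$. Fix a nondecreasing $C^\infty$ function $\sigma$ that is 0 on $(-\infty,-3/4]$ and 1 on $[-1/4,\infty)$. The usual constructions from $e^{-1/t}$ make both computable in polynomial time.

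On a slot beginning at $t_0$, an *unconditional pulse* of size $c$ is
$$g(t,y)=c\,\eta_0\,\tau^{-1}\varphi\bigl((t-t_0)/\tau\bigr).$$
A *conditional pulse* with parameters $(c,i,\theta)$ is
$$g(t,y)=c\,\eta_i\,\tau^{-1}\varphi\bigl((t-t_0)/\tau\bigr)\,\sigma(y/\eta_{i-1}-\theta). \tag{7}$$

We define a sequence $A(i,u,\pm)$ of $2^{(p+2)i}$ slots by recursion. The sequence $A(0,u,\pm)$ is one unconditional pulse of size $\pm B(u)$. For $i\ge1$, the sequence $A(i,u,\pm)$ runs through all $v\in\{0,1\}^p$, and for each $v$ it has four parts of equal length:

1. the sequence $A(i-1,v,+)$;
2. one conditional pulse $(\pm W(i,u,v),\,i,\,\Theta(i-1,v))$, followed by empty slots;
3. the sequence $A(i-1,v,-)$;
4. empty slots.

On an empty slot, $g=0$. The contents of any slot can be found in polynomial time by reading its number in groups of $p+2$ bits.

**Lemma 6.1.** *A solution that enters $A(i,u,\pm)$ at a value $y$ with $|y|\le2\Sigma\eta_i$ leaves it at $y\pm S_i(u)\eta_i$. Its absolute value never exceeds $3\Sigma\eta_0$.*

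*Proof.* The case $i=0$ is immediate. For $i\ge1$, we show that the four parts belonging to $v$ add $\pm W(i,u,v)\operatorname{val}_{i-1}(v)\eta_i$ to the state.

Assume this for the preceding words $v$, and let $\bar y$ be the current state. Then $|\bar y|\le3\Sigma\eta_i\le\eta_{i-1}/8$. By induction on $i$, the first part leads to $\bar y+S\eta_{i-1}$, where $S=S_{i-1}(v)$.

During the pulse, consider the function
$$\bar y+S\eta_{i-1}\pm W(i,u,v)\operatorname{val}_{i-1}(v)\,\eta_i\int_0^{(t-t_0)/\tau}\varphi .$$
It stays within $3\Sigma\eta_i\le\eta_{i-1}/8$ of $S\eta_{i-1}$. Since $S$ and $\Theta(i-1,v)$ are integers, the factor $\sigma$ in (7) equals $\operatorname{val}_{i-1}(v)$ along this function. The function therefore solves the equation, and it is the solution by uniqueness.

The resulting state has absolute value at most $(\Sigma+1/8)\eta_{i-1}\le2\Sigma\eta_{i-1}$. The induction hypothesis applies to the third part, which subtracts $S\eta_{i-1}$. The same estimates give the stated bound on the solution. ∎

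In the block of the circuit, place $A(D,0^p,+)$ followed by $A(D,0^p,-)$. These fit, because they occupy at most $2^{n^2+2n+1}$ of the $2^{8n^2-2n-1}$ slots. Set $g=0$ on all remaining slots, on unused blocks, at $t=0$, and for $t\ge1/2$.

By Lemma 6.1, the solution that enters a block at zero also leaves it at zero. Between the two sequences its value is
$$S_D(0^p)\,\eta_D. \tag{8}$$
Its absolute value is at most $3\Sigma\eta_0\le\tau$, which tends to zero as the blocks approach $t=0$. Whenever $g$ is Lipschitz, these pieces therefore form the solution $h$ of (1).

If $\log(1/\eta_D)$ is polynomial in $n$, one query of accuracy $\eta_D/4$ recovers the integer $S_D(0^p)$ from (8). Comparing it with $\Theta(D,0^p)$ gives the value of the circuit.

### 6.2 Smooth right-hand sides

**Theorem 6.2.**

(i) *For every $k\ge1$ there is a scalar problem, with $\partial_t^a\partial_y^b g$ continuous for all $a$ and all $b\le k$, whose solution is hard for* CH[log].

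(ii) *Let $d(n)=o(\log n)$ be nondecreasing, integer-valued and computable in time polynomial in $n$. There is a scalar $C^\infty$ problem whose solution is hard for the languages of counting depth at most $d(n)$. If $d$ is unbounded, this solution is* CH*-hard.*

*Proof.* In case (i), put $d(n)=\lfloor\log n\rfloor$ and $K=k+1$. In case (ii), put
$$K=K(n)=\max\bigl\{2,\ 2^{\lfloor \log n/(d(n)+1)\rfloor}\bigr\},$$
which tends to infinity. In both cases $K^{d(n)+1}$ is bounded by a polynomial in $n$.

Use only the blocks whose circuits have depth $D\le d(n)$, and take
$$\eta_i=\tau^{\,nK^{i+1}}\qquad(-1\le i\le D).$$
These scales satisfy (6), and $\log(1/\eta_D)$ is polynomial in $n$. Moreover, $\eta_i=\eta_{i-1}^K$ and $\eta_{i-1}\le\tau^n$ for $i\ge0$.

Every pulse has size at most $2^n\le\tau^{-1}$. For $b\le K-1$, it follows that
$$|\partial_t^a\partial_y^b g|\ \le\ C_{a,b}\,\tau^{-a-2}\,\eta_{i-1}^{K-b}\ \le\ C_{a,b}\,\tau^{\,n-a-2}. \tag{9}$$
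The function $g$ is $C^\infty$ for $t>0$, since each pulse vanishes near the ends of its slot. On the blocks of words of length $n$, we have $\tau\le t^4$.

Fix $a$ and $b$, with $b\le k$ in case (i). For all sufficiently large $n$, estimate (9) applies and gives $\partial_t^a\partial_y^b g=O(t^4)$, uniformly in $y$. These derivatives thus exist, vanish and are continuous at $t=0$. This proves the asserted smoothness, and in particular $g$ is Lipschitz.

A positive dyadic time with $q$ bits can belong to a block only if $n\le q$. Its pulse can be found and evaluated in polynomial time. Hence $g$ is a problem, and (8) evaluates every circuit with $D\le d(n)$.

It remains to pad the descriptions. In case (i), padding to a suitable polynomial length turns any depth $O(\log n)$ into depth at most the logarithm of the new length. In case (ii), pad each description to at least the length of the original input and use the monotonicity of $d$. If $d$ is unbounded, further padding by a constant amount accommodates any constant depth. ∎

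### 6.3 Maximum and minimum

The functions treated in [4] may contain maxima and minima. The same construction shows that two such operations restore the full difficulty of Lipschitz equations, even when everything else is smooth.

**Proposition 6.3.** *There are polynomial-time computable $C^\infty$ functions $u_0,u_1,u_2,u_3$ on $[0,1]$ such that*
$$g(t,y)=u_0(t)+u_1(t)\min\bigl\{\max\{y-u_2(t),0\},\,u_3(t)\bigr\}$$
*is a problem with a* PSPACE*-hard solution.*

*Proof.* Use the blocks of all succinct circuits, with $\eta_i=\tau^{2n(i+1)}$. Replace $\sigma(w)$ by $\min\{\max\{2w+3/2,0\},1\}$. The proof of Lemma 6.1 is unchanged.

Put the unconditional pulses in $u_0$. Let $\chi$ be a polynomial-time computable $C^\infty$ function, supported in $(0,1)$ and equal to 1 on $[1/4,3/4]$. On the slot of a conditional pulse, write $\xi=(t-t_0)/\tau$ and set
$$u_1=\frac{2c\,\eta_i}{\tau\eta_{i-1}}\varphi(\xi),\qquad u_2=(\theta-\tfrac34)\eta_{i-1}\chi(\xi),\qquad u_3=\tfrac12\eta_{i-1}\chi(\xi).$$
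This reproduces (7). Set the functions to zero elsewhere.

Their derivatives of order $a$ are $O_a(\tau^{2n-a-2})$, so they are $C^\infty$ and polynomial-time computable as before. Finally, $\log(1/\eta_D)$ is polynomial for every $D\le n$. Thus (8) evaluates all succinct circuits, a PSPACE-hard task. ∎

## 7 Classification of smooth equations

**Corollary 7.1.** *Fix a dimension $m\ge1$ and a finite $k\ge2$. A language reduces to the solution of some $C^k$ problem if and only if it belongs to* CH[log]. *A single solution is hard for this whole class. The same holds for $\beta$-smooth problems, for every rational $\beta>1$.*

*In particular, some $C^k$ problem has a* PSPACE*-hard solution if and only if* CH[log] = PSPACE.

*Proof.* The upper bound follows from Theorem 5.2 and Corollary 2.4. The lower bound is Theorem 6.2(i), with any additional coordinates kept at zero. ∎

**Corollary 7.2.** *A language that reduces to the solution of a $C^\infty$ problem has counting depth at most $\gamma\log n+O(1)$ for every $\gamma>0$. Conversely, such solutions can be hard for every depth allowed in Theorem 6.2(ii), and in particular for* CH.

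*Proof.* Fix the reduction, and hence its exponent $e$. A $C^\infty$ problem is $\beta$-smooth for every integer $\beta\ge2$. Choose $\beta$ with $6e/\log\beta\le\gamma$, and apply Theorem 5.2 and Corollary 2.4. The converse is Theorem 6.2(ii). ∎

## 8 Conclusions and future work

A Hölder continuous first derivative lowers the counting depth of an initial value problem from polynomial to logarithmic. Each further finite degree of smoothness improves the constant in front of the logarithm, but leaves the class CH[log] unchanged. Infinite differentiability makes that constant arbitrarily small, while still allowing solutions that are hard for the entire counting hierarchy.

We have not separated CH[log] from PSPACE. Such a separation would imply P ≠ PSPACE. Within analysis, it remains to determine the counting depth when the first derivative has a modulus of continuity weaker than every Hölder modulus, and when $g$ belongs to a prescribed class between $C^\infty$ and the analytic functions.

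## References

[1] A. Bellen and M. Zennaro, Parallel algorithms for initial-value problems for difference and differential equations, *J. Comput. Appl. Math.* 25 (1989).

[2] R. Bellman and R. Kalaba, *Quasilinearization and Nonlinear Boundary-Value Problems*, Elsevier, 1965.

[3] C. H. Bennett, Logical reversibility of computation, *IBM J. Res. Dev.* 17 (1973).

[4] P. Di Gianantonio, A. Edalat and R. Gutin, A language for evaluating derivatives of functionals using automatic differentiation, *Proc. MFPS 2023*, ENTICS 3.

[5] M. Fliess, Fonctionnelles causales non linéaires et indéterminées non commutatives, *Bull. Soc. Math. France* 109 (1981).

[6] H. Friedman, The computational complexity of maximization and integration, *Adv. Math.* 53 (1984).

[7] A. Kawamura, Lipschitz continuous ordinary differential equations are polynomial-space complete, *Comput. Complexity* 19 (2010).

[8] A. Kawamura, H. Ota, C. Rösnick and M. Ziegler, Computational complexity of smooth differential equations, *Log. Methods Comput. Sci.* 10(1) (2014).

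[9] K.-I Ko, On the computational complexity of ordinary differential equations, *Inform. Control* 58 (1983).

[10] K.-I Ko, *Complexity Theory of Real Functions*, Birkhäuser, 1991.

[11] I. Koswara, G. Pogudin, S. Selivanova and M. Ziegler, Bit-complexity of classical solutions of linear evolutionary systems of partial differential equations, *J. Complexity* 76 (2023).

[12] N. Th. Müller, Uniform computational complexity of Taylor series, *Proc. ICALP 1987*, LNCS 267.

[13] K. W. Wagner, The complexity of combinatorial problems with succinct input representation, *Acta Inform.* 23 (1986).
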